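\documentclass[12pt]{amsart}

\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Sequentially Cohen-Macaulay modules and free summands]
{Sequentially Cohen-Macaulay modules and free summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $F$ be a finitely generated graded free module over
$R=K[x_1,\ldots,x_n]$, let $U\subset F$ be a graded submodule, and let
$\Gin(U)$ be its generic initial module for the reverse lexicographic
order. Herzog and Sbarra \cite[Theorem 3.1]{HS} proved, for $K$ of
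characteristic $0$, that $F/U$ is sequentially Cohen-Macaulay exactly when
passing from $U$ to $\Gin(U)$ preserves the Hilbert function of every
local cohomology module of the quotient. In this note we give a short
proof of their theorem, valid over any infinite field
(Theorem \ref{main}).

The proof in \cite{HS} is an induction by hyperplane sections. It rests on
Peskine's criterion for sequentially CM modules in terms of Ext-modules
and on Sbarra's semicontinuity theorem \cite{Sb}. Sbarra and Strazzanti
\cite{SS} extended the theorem to partially sequentially CM modules, again
by hyperplane sections and semicontinuity; see also \cite{CDSS}. Caviglia
and De Stefani extended it to partial reverse lexicographic orders in
\cite{CD1}. In \cite{CD2} they reproved it, together with a sharper
criterion in terms of the arithmetic degree, using the same three tools as
\cite{HS}.

Our proof needs neither Peskine's criterion nor semicontinuity, follows no
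cohomology through hyperplane sections, and does not use that $\Gin(U)$ is
Borel-fixed. The idea is the following. The monomials outside $\Gin(U)$
decompose $F/U$ into pieces $P_0,\ldots,P_n$, where $P_i$ is free over the
last $i$ variables. For the top piece, the equality of Hilbert functions
says that every linear form on it extends to $F/U$. So this piece splits
off. Its complement is the torsion submodule, to which the same argument
applies.

Section 1 contains this splitting argument (Theorem \ref{split}), which to
our knowledge is new. The decompositions to which it applies go back to
Rees \cite{Re}; for their construction from Gr\"obner bases see \cite{SW}
and \cite{Se}. In Section 2 we obtain one from the filtration of
$F/\Gin(U)$ that appears in the proof of \cite[Theorem 2.2]{HS}, by means
of an argument of Bayer and Stillman \cite{BS}. Section 3 proves the main
theorem. For its easier implication, from sequentially CM to equal Hilbert
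functions, we follow in essence the argument that Goodarzi
\cite[Sections 5 and 6]{Go} gives for ideals.

\section{Sequentially Cohen-Macaulay modules and Rees decompositions}

Throughout, $K$ is an infinite field, $R=K[x_1,\ldots,x_n]$ is standard
graded with graded maximal ideal $\mm$, and
\[
S_i=K[x_{n-i+1},\ldots,x_n]\qquad (0\leq i\leq n),
\]
so that $S_0=K$ and $S_n=R$. All modules and submodules are graded, and
\emph{finite} means finitely generated. For a finite $S_d$-module $L$ we
write $H^j(L)$ for its local cohomology with support in the graded maximal
ideal of $S_d$. We use the following textbook facts, see \cite{BH}.
\begin{enumerate}
\item[(i)] If $L$ is also finite over $S_i$, $i\leq d$, then its
dimension, depth and local cohomology are the same over both rings. Such
an $L$ is free over $S_i$ if and only if it is zero or CM of dimension
$i$.
\item[(ii)] $H^j(L)=0$ for $j<\operatorname{depth} L$ and for $j>\dim L$.
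\item[(iii)] (Local duality) $\dim_K H^d(L)_a=\dim_K
\Hom_{S_d}(L,S_d)_{-a-d}$ for all $a$.
\end{enumerate}

\begin{Definition}
\label{scm}
A finite $R$-module $M$ is \emph{sequentially CM} if it has submodules
$0=M_0\subset M_1\subset\cdots\subset M_{n+1}=M$ such that each
$M_{i+1}/M_i$ is zero or CM of dimension $i$.
\end{Definition}

Deleting the repetitions gives Stanley's formulation \cite{St}, in which
the quotients are CM of strictly increasing dimension. The next lemma is
well known, cf.\ \cite{Sc} and \cite[Proposition 1.3]{HS}.

\begin{Lemma}
\label{layers}
For a filtration as in {\em \ref{scm}} one has $H^i(M)\cong
H^i(M_{i+1}/M_i)$ for $i=0,\ldots,n$.
\end{Lemma}

\begin{proof}
By (ii) and the long exact sequence, $H^j(M/M_{i+1})=0$ for $j\leq i$, and
$H^j(M_i)=0$ for $j\geq i$. The first vanishing gives $H^i(M)\cong
H^i(M_{i+1})$, and the second gives $H^i(M_{i+1})\cong H^i(M_{i+1}/M_i)$.
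\end{proof}

A \emph{Rees decomposition} of an $R$-module $M$ is a decomposition
$M=P_0\oplus\cdots\oplus P_d$ of graded vector spaces, $d\leq n$, in which
each $P_i$ is a finite free $S_i$-submodule of $M$, possibly zero. Here is
the key step.

\begin{Theorem}
\label{split}
Let $M=P_0\oplus\cdots\oplus P_d$ be a Rees decomposition of the
$R$-module $M$. If $\Hilb(H^i(M))=\Hilb(H^i(P_i))$ for $i=0,\ldots,d$,
then $M$ is sequentially CM.
\end{Theorem}

\begin{proof}
We use induction on $d$. If $d=0$, then $M$ has finite length. Let $d>0$
and put $S=S_d$. The module $M$ is finite over $S$, and $M/P_d$ is finite
over $S_{d-1}$, hence is a torsion $S$-module. Therefore the restriction
map
\[
\Hom_S(M,S)\longrightarrow \Hom_S(P_d,S)
\]
is injective. By (iii) and the hypothesis for $i=d$, both sides have the
same Hilbert function, so the map is bijective. Extending to $M$ the
coordinate functions of a homogeneous basis of $P_d$, we obtain a graded
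$S$-linear retraction $M\to P_d$. Thus
\[
M=T\oplus P_d\quad\text{as $S$-modules},
\]
where $T$ is the kernel of the retraction. Since $T\cong M/P_d$ is torsion
and $P_d$ is free, $T$ is the $S$-torsion submodule of $M$. In particular
$T$ is an $R$-submodule. By (i), the $R$-module $M/T$ is zero or CM of
dimension $d$.

The $S$-linear projection $M\to T$ maps $P_0\oplus\cdots\oplus P_{d-1}$
bijectively onto $T$, and so yields a Rees decomposition of $T$ with
pieces isomorphic to $P_0,\ldots,P_{d-1}$. For $i<d$ we have $H^i(P_d)=0$,
whence $H^i(T)\cong H^i(M)$. By induction $T$ is sequentially CM. As
$\dim T<d$, so is $M$.
\end{proof}

\section{Generic initial modules}

Let $F$ be a free $R$-module with homogeneous basis $e_1,\ldots,e_m$, and
set $J_s=(x_{s+1},\ldots,x_n)$ for $0\leq s\leq n$, with $J_n=0$. We fix a
\emph{reverse lexicographic order} on the monomials $x^ae_j$ of $F$ in the
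sense of \cite[Section 15.7]{Ei}, that is, a term order which refines the
degree and satisfies
\begin{equation}
\label{rev}
\deg u=\deg v,\quad u\in J_sF,\quad v\notin J_sF
\quad\Longrightarrow\quad u<v.
\end{equation}
In the usual example, $x^ae_j>x^be_k$ for monomials of equal degree if the
last nonzero entry of $a-b$ is negative, or if $a=b$ and $j<k$. See also
Remark \ref{order}.

Recall Macaulay's theorem \cite[Theorem 15.3]{Ei}: for a submodule
$W\subset F$, the monomials outside $\ini(W)$ form a $K$-basis of $F/W$.
In particular $W$ and $\ini(W)$ have the same Hilbert function. Condition
(\ref{rev}) enters only through the following lemma, which is the argument
of Bayer and Stillman \cite{BS}, cf.\ \cite[Proposition 15.12]{Ei}.

\begin{Lemma}
\label{cancel}
Let $W\subset F$ be a submodule, $1\leq s\leq n$, and $u\notin J_sF$ a
monomial. Suppose that for each $r\geq s$ multiplication by $x_r$ on
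$F/(W+J_rF)$ is injective in all degrees $\geq\deg u$. If $wu\in\ini(W)$
for a monomial $w\in K[x_s,\ldots,x_n]$, then $u\in\ini(W)$.
\end{Lemma}

\begin{proof}
Let $w\neq 1$, let $x_r$ be the last variable dividing $w$, and put
$v=(w/x_r)u$, so that $x_rv\notin J_rF$. By induction on $\deg w$ it
suffices to show $v\in\ini(W)$. Choose a homogeneous $f\in W$ with
$\ini(f)=x_rv$. By (\ref{rev}), $f\in J_{r-1}F$. So the terms of $f$
outside $J_rF$ add up to an element $x_rh$, and $\ini(h)=v$. Since
$x_rh\in W+J_rF$, the hypothesis gives $h+g\in W$ for some $g\in J_rF$ of
the same degree as $h$. By (\ref{rev}) again, $\ini(h+g)=v$.
\end{proof}

Now fix a submodule $U\subset F$. By definition, $\Gin(U)$ is the initial
module of $U$ for all coordinate systems in a nonempty Zariski open subset
of $\GL_n(K)$. A change of coordinates affects neither the sequentially CM
property of $F/U$ nor the Hilbert functions of its local cohomology. We
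may therefore assume that $V=\ini(U)$ equals $\Gin(U)$, and that for some
integer $c$
\begin{equation}
\label{almost}
\text{each $x_r$ is injective on $F/(U+J_rF)$ in all degrees $\geq c$.}
\end{equation}
Indeed, (\ref{almost}) holds if we choose $x_n,x_{n-1},\ldots,x_1$ in
turn, with $x_r$ outside the finitely many associated primes $\neq\mm$ of
$F/(U+J_rF)$. The coordinate systems so obtained are Zariski dense, and
hence meet every nonempty open set.

For $0\leq i\leq n$ let $V_i$ be the span of the monomials $u\in F$ such
that $wu\in V$ for some monomial $w\in S_i$. This gives a chain of
submodules
\[
V=V_0\subset V_1\subset\cdots\subset V_n\subset V_{n+1}:=F.
\]
Let $P_i$ be the span of the monomials in $V_{i+1}\setminus V_i$.

\begin{Proposition}
\label{pieces}
With this notation, for $i=0,\ldots,n$:
\begin{enumerate}
\item[(a)] $P_i$ is a finite free $S_i$-submodule of $F$, isomorphic over
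$S_i$ to $V_{i+1}/V_i$;
\item[(b)] $H^i(F/V)\cong H^i(P_i)$;
\item[(c)] $P_0\oplus\cdots\oplus P_n$ maps bijectively onto $F/U$, giving
a Rees decomposition.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Whether a monomial lies in $V_i$, or in $V_{i+1}$, does not depend on
its exponents in the variables of $S_i$. Hence $P_i$ is a free
$S_i$-module, with basis the monomials $u\in V_{i+1}\setminus V_i$ that
lie outside $J_{n-i}F$, and $P_i\to V_{i+1}/V_i$ is an isomorphism. For
$i=n$ these monomials are among $e_1,\ldots,e_m$. For $i<n$, such a $u$ is
not in $V$, while $wu\in V$ for a monomial $w\in K[x_{n-i},\ldots,x_n]$.
By (\ref{almost}) and Lemma \ref{cancel} with $s=n-i$, this forces $\deg
u<c$. So the basis is finite.

(b) By (a) and (i), each $V_{i+1}/V_i$ is zero or CM of dimension $i$. Now
apply Lemma \ref{layers}.

(c) This follows from (a) and Macaulay's theorem.
\end{proof}

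\section{The main theorem}

We keep the notation of Section 2 and prove the theorem of Herzog and
Sbarra.

\begin{Theorem}
\label{main}
For every graded submodule $U\subset F$, these two statements are
equivalent:
\begin{enumerate}
\item[(a)] $F/U$ is sequentially CM;
\item[(b)] $\Hilb(H^i_\mm(F/U))=\Hilb(H^i_\mm(F/\Gin(U)))$ for every
$i\geq 0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(a): By \ref{pieces}(b) and (c), the pieces $P_i$ form a
Rees decomposition of $F/U$ which satisfies the hypothesis of Theorem
\ref{split}.

(a)$\Rightarrow$(b): Let $U=U_0\subset\cdots\subset U_{n+1}=F$ be such
that each $C_i=U_{i+1}/U_i$ is zero or CM of dimension $i$. By Noether
normalization, it is a nonempty open condition on the coordinates that
every $C_i$ be finite over $S_i$, and we add it to those of Section 2.
Then $C_i$ is free over $S_i$ by (i). We claim that
\[
\ini(U_i)=V_i\qquad\text{for } i=0,\ldots,n+1.
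\]
This is clear for $i=0$ and $i=n+1$, so let $1\leq i\leq n$.

The module $\ini(U_i)/V$ has the Hilbert function of $U_i/U$, and so has
dimension $<i$. Hence for a monomial $u\in\ini(U_i)$, the monomials $wu$
with $w\in S_i$ cannot all lie outside $V$. This shows $\ini(U_i)\subset
V_i$. On the other hand, $F/U_i$ is filtered by $C_i,\ldots,C_n$, which
are free over $S_i$. So $F/U_i$ is free over $S_i$, and $x_r$ is injective
on $F/(U_i+J_rF)$ for all $r>n-i$. Now $V_i$ is generated by monomials
$u\notin J_{n-i}F$, and each of them satisfies $wu\in V\subset\ini(U_i)$
for a monomial $w\in S_i$. Lemma \ref{cancel} with $s=n-i+1$ gives
$u\in\ini(U_i)$, and the claim follows.

By the claim, the finite free $S_i$-modules $C_i$ and $P_i\cong
V_{i+1}/V_i$ have the same Hilbert function, so they are isomorphic. With
\ref{layers} and \ref{pieces}(b) we obtain graded isomorphisms
\[
H^i(F/U)\cong H^i(C_i)\cong H^i(P_i)\cong H^i(F/V)
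\]
for $i\leq n$. For $i>n$ both ends vanish.
\end{proof}

\begin{Remark}
\label{order}
The extension of a term order from $R$ to $F$ that is written down in
\cite[Section 2]{HS} compares, in each degree, the indices of the basis
elements first. For $F=R$ this makes no difference. In general, the results
of \cite{Ei} used in \cite{HS} require (\ref{rev}), and the theorem has to
be read with such an order. For example, let $n=2$, $F=R^2$, and let $U$ be
generated by $x_1e_1+x_2e_2$ and $x_2e_1$. Then $F/U$ is CM of dimension
$1$, but comparing indices first gives $F/\Gin(U)\cong K\oplus R/(x_1^2)$,
which has depth $0$.
\end{Remark}

\end{document}
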